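\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Some Double Nahm Sums of Zagier]{A Short Evaluation of Some Double Nahm Sums of Zagier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Rosengren and Wang evaluated the Nahm sums in the fifth and tenth of Zagier's rank two examples. To reach the formulas conjectured by Wang and by Vlasenko and Zwegers, they verified identities between modular functions by computer. We give a short proof of all these evaluations that needs neither modular functions nor a computer. The main step is to insert a cube root of unity, which turns each sum into a single product. We also answer the question with which their paper ends.
\end{abstract}

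\maketitle

\section{Introduction and Main Results}

The model for all the formulas in this paper is the pair of Rogers--Ramanujan identities \cite{Rogers}
\[
\sum_{n\geq 0}\frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q,q^4;q^5)_\infty}=:G(q),\qquad
\sum_{n\geq 0}\frac{q^{n^2+n}}{(q;q)_n}=\frac{1}{(q^2,q^3;q^5)_\infty}=:H(q).
\]
We take $0<|q|<1$, and for $0\leq n\leq\infty$ we write
\[
(a;q)_n:=\prod_{0\leq k<n}(1-aq^k),\qquad (a_1,\dots,a_m;q)_n:=(a_1;q)_n\cdots(a_m;q)_n.
\]
The products show that the two sums are modular up to a power of $q$. Nahm \cite{Nahm} asked for all rational $A,B,C$, with $A$ a positive definite $r\times r$ matrix, that make
\[
\sum_{n\in\mathbb Z_{\geq0}^r}\frac{q^{\frac12n^{\mathrm T}An+n^{\mathrm T}B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}
\]
modular. Zagier \cite[Table 2]{Zagier} listed eleven examples with $r=2$. See \cite{Wang} for an account of them and \cite{Fang,HB} for recent classification results.

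We are concerned with the fifth and tenth examples, whose matrices are
\[
\begin{pmatrix}1/3&-1/3\\-1/3&4/3\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}4/3&2/3\\2/3&4/3\end{pmatrix}.
\]
With $q$ replaced by $q^3$, the fifth gives the sums $S_1,S_2$ and the tenth gives $S_3,S_4$, where
\begin{align*}
S_1&:=\sum_{i,j\geq0}\frac{q^{\frac12i^2-ij+2j^2-\frac12i+2j}}{(q^3;q^3)_i(q^3;q^3)_j},&
S_2&:=\sum_{i,j\geq0}\frac{q^{\frac12i^2-ij+2j^2+\frac32i}}{(q^3;q^3)_i(q^3;q^3)_j},\\
S_3&:=\sum_{i,j\geq0}\frac{q^{2i^2+2ij+2j^2-2i-j}}{(q^3;q^3)_i(q^3;q^3)_j},&
S_4&:=\sum_{i,j\geq0}\frac{q^{2i^2+2ij+2j^2}}{(q^3;q^3)_i(q^3;q^3)_j}.
\end{align*}
Put $J_a:=(q^a,q^{45-a},q^{45};q^{45})_\infty$. Wang's conjecture \cite{Wang} reads
\begin{subequations}\label{wang}
\begin{align}
S_1&=\frac{3(q^6;q^6)_\infty J_{18}}{(q^3;q^3)_\infty^2}\nonumber\\*
&\quad-\frac{(q^4,q^6,q^{10};q^{10})_\infty(q,q^5,q^{11},q^{19},q^{25},q^{29};q^{30})_\infty}{(q^3;q^3)_\infty(q^3,q^{27};q^{30})_\infty},\\
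S_2&=\frac{3q^2(q^6;q^6)_\infty J_{9}}{(q^3;q^3)_\infty^2}\nonumber\\*
&\quad+\frac{(q^2,q^8,q^{10};q^{10})_\infty(q^5,q^7,q^{13},q^{17},q^{23},q^{25};q^{30})_\infty}{(q^3;q^3)_\infty(q^9,q^{21};q^{30})_\infty},
\end{align}
\end{subequations}
and the earlier conjecture of Vlasenko and Zwegers \cite{VZ} reads
\begin{equation}\label{vz}
S_3=\frac{2J_{18}+qJ_{12}+q^4J_3}{(q^3;q^3)_\infty},\qquad
S_4=\frac{J_{21}-q^3J_6+2q^2J_9}{(q^3;q^3)_\infty}.
\end{equation}
Cherednik and Feigin \cite{CF} derived the modularity of $S_3$ and $S_4$ from nilpotent double affine Hecke algebras, which reduces \eqref{vz} to a finite check. Cao, Rosengren and Wang \cite[Theorems 1.2--1.4]{CRW} then settled both examples through the following three results.

\begin{theorem}\label{thm-relation}
We have $S_1=(-q^3;q^3)_\infty S_3$ and $S_2=(-q^3;q^3)_\infty S_4$.
\end{theorem}

\begin{theorem}\label{thm-products}
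We have
\begin{align*}
S_1&=\frac{(q^4;q^4)_\infty\left(2(-q^4;q^4)_\infty^2G(q^{24})+q(-q^2;q^4)_\infty^2H(-q^6)\right)}{(q^3;q^3)_\infty(q^6;q^{12})_\infty},\\
S_2&=\frac{(q^4;q^4)_\infty\left((-q^2;q^4)_\infty^2G(-q^6)+2q^5(-q^4;q^4)_\infty^2H(q^{24})\right)}{(q^3;q^3)_\infty(q^6;q^{12})_\infty}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm-conj}
All four identities in \eqref{wang} and \eqref{vz} are true.
\end{theorem}

In \cite{CRW}, the first theorem rests on a transformation of double series and a constant term computation. The second rests on a separate reduction formula and four identities of Rogers. The third is deduced with the Maple package of Frye and Garvan \cite{FG}, which applies the valence formula for modular functions.

Our aim is a simpler proof of the three theorems. In Section \ref{sec-first} we obtain each of the first two from one expansion of the product $(-q^3/z;q^3)_\infty/(z;q^3)_\infty$. That section condenses known ideas. The product, the factorizations and the use of Rogers' identities come from \cite{CRW}, and Fang \cite{Fang} has already used a limiting $q$-Gauss sum to link the two matrices.

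The main change is in Section \ref{sec-conj}, which removes the modular functions and the computer. Our proof of Theorem \ref{thm-products} contains a theta series with summation index $n$. If its terms are weighted by $e^{2\pi\mathrm in/3}$, then the two products in each formula merge into one. Nothing is lost, because the weight can be read off from the exponent of $q$ modulo $3$. Removing it gives \eqref{wang} and \eqref{vz} in their conjectured form, and explains the coefficients $2$ and $3$ in them. The only results we quote are the classical formulas \eqref{euler}--\eqref{rogers}.

\section{Proofs of Theorems \ref{thm-relation} and \ref{thm-products}}\label{sec-first}

We use Euler's two expansions, a limiting case of the $q$-Gauss sum, and Jacobi's triple product \cite[(II.1), (II.2), (II.5), (II.28)]{GR}:
\begin{gather}
\frac1{(z;q)_\infty}=\sum_{i\geq0}\frac{z^i}{(q;q)_i}\quad(|z|<1),\qquad
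(-z;q)_\infty=\sum_{i\geq0}\frac{q^{\binom i2}z^i}{(q;q)_i},\label{euler}\\
\frac{(c/z;q)_\infty}{(c;q)_\infty}=\sum_{j\geq0}\frac{(z;q)_j\,q^{\binom j2}(-c/z)^j}{(q,c;q)_j},\label{gauss}\\
\theta(z;q):=(q,z,q/z;q)_\infty=\sum_{k\in\mathbb Z}(-z)^kq^{\binom k2}.\label{jacobi}
\end{gather}
Note that $\theta(q/z;q)=\theta(z;q)$ and $\theta(qz;q)=-z^{-1}\theta(z;q)$. The four identities of Rogers \cite[pp.\ 331--332]{Rogers} are
\begin{equation}\label{rogers}
\begin{aligned}
\sum_{j\geq0}\frac{q^{j^2}}{(q;q)_{2j}}&=\frac{G(q^4)}{(q;q^2)_\infty},&\qquad
\sum_{j\geq0}\frac{q^{j^2+j}}{(q;q)_{2j+1}}&=\frac{H(-q)}{(q;q^2)_\infty},\\
\sum_{j\geq0}\frac{q^{j^2+j}}{(q;q)_{2j}}&=\frac{G(-q)}{(q;q^2)_\infty},&
\sum_{j\geq0}\frac{q^{j^2+2j}}{(q;q)_{2j+1}}&=\frac{H(q^4)}{(q;q^2)_\infty}.
\end{aligned}
\end{equation}

From now on $p=q^3$ and $Q=q^6$. Fix $\varepsilon\in\{0,1\}$, and let $L$ be the linear functional on Laurent series given by
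\[
L[z^k]=w_k:=q^{\binom k2+2\varepsilon k}.
\]
It plays the role of the constant term in \cite{CRW}. For each $\rho>0$ the sequence $(w_k\rho^{-k})_{k\in\mathbb Z}$ is bounded. Hence $L$ may be applied termwise to any multiple series of monomials that converges absolutely on some circle $|z|=\rho$. All the series below do so for small $\rho$. By \eqref{euler},
\begin{equation}\label{start}
S_{1+\varepsilon}=\sum_{i,j\geq0}\frac{w_{i-j}\,p^{\binom{j+1}2}}{(p;p)_i(p;p)_j}
=L\left[\frac{(-p/z;p)_\infty}{(z;p)_\infty}\right].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-relation}]
Take \eqref{gauss} in base $p$ with $c=-p$, divide by $(z;p)_\infty$, and expand $1/(zp^j;p)_\infty$ by \eqref{euler}. This gives
\[
\frac{(-p/z;p)_\infty}{(z;p)_\infty}=(-p;p)_\infty\sum_{i,j\geq0}\frac{p^{ij+\binom{j+1}2}z^{i-j}}{(p;p)_i(p^2;p^2)_j}.
\]
Apply $L$ and use $w_{i-j}\,p^{ij+\binom{j+1}2}=w_{i+2j}\,p^{(1-2\varepsilon)j}$. Then \eqref{start} and \eqref{euler} yield
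\begin{align*}
\frac{S_{1+\varepsilon}}{(-p;p)_\infty}
&=L\left[\frac1{(z;p)_\infty(p^{1-2\varepsilon}z^2;p^2)_\infty}\right]
=L\left[\frac{(-z;p)_\infty}{(p^{-\varepsilon}z^2;p)_\infty}\right]\\
&=\sum_{i,j\geq0}\frac{w_{i+2j}\,p^{\binom i2-\varepsilon j}}{(p;p)_i(p;p)_j}=S_{3+\varepsilon}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-products}]
By \eqref{euler} and \eqref{jacobi}, the same product also satisfies
\[
(p;p)_\infty\frac{(-p/z;p)_\infty}{(z;p)_\infty}=\frac{\theta(-z;p)}{(z^2;Q)_\infty}
=\sum_{m\geq0}\sum_{l\in\mathbb Z}\frac{p^{\binom l2}z^{l+2m}}{(Q;Q)_m}.
\]
Apply $L$ and complete the square by putting $n=2l+m-1+\varepsilon$. We get
\begin{equation}\label{SU}
(p;p)_\infty S_1=U_1(1),\qquad (p;p)_\infty S_2=U_2(1),
\end{equation}
where
\begin{equation}\label{U}
U_1(x):=\sum_{\substack{m\geq0,\ n\in\mathbb Z\\ m+n\text{ odd}}}\frac{x^nq^{\frac{n^2+3m^2-1}2}}{(Q;Q)_m},\quad
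U_2(x):=\sum_{\substack{m\geq0,\ n\in\mathbb Z\\ m+n\text{ even}}}\frac{x^nq^{\frac{n^2+3m^2+6m}2}}{(Q;Q)_m}.
\end{equation}
Once the parity of $m$ is fixed, the two summations are independent. The sums over $m$ are \eqref{rogers} in base $Q$, so
\begin{equation}\label{UT}
\begin{aligned}
(Q;Q^2)_\infty U_1(x)&=T_1(x)G(Q^4)+q\,T_0(x)H(-Q),\\
(Q;Q^2)_\infty U_2(x)&=T_0(x)G(-Q)+q^5T_1(x)H(Q^4),
\end{aligned}
\end{equation}
where, by \eqref{jacobi},
\begin{align*}
T_0(x)&:=\sum_{n\text{ even}}x^nq^{n^2/2}=(q^4,-q^2x^2,-q^2x^{-2};q^4)_\infty,\\
T_1(x)&:=\sum_{n\text{ odd}}x^nq^{(n^2-1)/2}=(x+x^{-1})(q^4,-q^4x^2,-q^4x^{-2};q^4)_\infty.
\end{align*}
The theorem is the case $x=1$.
\end{proof}

\section{Proof of Theorem \ref{thm-conj}}\label{sec-conj}

We shall evaluate \eqref{UT} at $x=\omega:=e^{2\pi\mathrm i/3}$. Write
\begin{gather*}
g(q):=\theta(q^2;q^5)=(q;q)_\infty G(q),\qquad h(q):=\theta(q^4;q^5)=(q;q)_\infty H(q),\\
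\alpha:=\theta(q^2;q^8)=\frac{(q^4;q^4)_\infty}{(-q^2;q^4)_\infty},\qquad
\beta:=\theta(q^4;q^8)=\frac{(q^4;q^4)_\infty}{(-q^4;q^4)_\infty},\\
\psi:=\tfrac12\theta(-1;p)=(Q;Q)_\infty(-p;p)_\infty.
\end{gather*}
The next lemma comes from multiplying two theta series in the classical manner of Schr\"oter (see \cite[Chapter 16]{Berndt}).

\begin{lemma}\label{lem}
We have
\[
\psi\,g(q)=\alpha\,g(-Q)-q^5\beta\,h(Q^4),\qquad
\psi\,h(q)=\beta\,g(Q^4)-q\,\alpha\,h(-Q).
\]
\end{lemma}

\begin{proof}
The symmetry $l\mapsto1-l$ shows that the even and the odd $l$ each contribute $\psi$ to $\sum_{l\in\mathbb Z}p^{\binom l2}$. Putting $k=s+m$ and $l=s-m$ and summing over $s$, we therefore find
\[
\psi\,\theta(y;q^5)=\sum_{k\equiv l\ (\mathrm{mod}\ 2)}(-y)^kq^{5\binom k2+3\binom l2}
=\sum_{m\in\mathbb Z}(-y)^mq^{4m^2-m}\theta(yq^{2m};q^8).
\]
The two relations noted after \eqref{jacobi} give, for $r\in\mathbb Z$,
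\begin{gather*}
\theta(q^{8r};q^8)=0,\qquad\theta(q^{8r+4};q^8)=(-1)^rq^{-4r^2}\beta,\\
\theta(q^{4r+2};q^8)=(-1)^{\binom r2}q^{r-r^2}\alpha.
\end{gather*}
For $y=q^2$ the nonzero terms have $m=2r$ or $m=4r+1$. For $y=q^4$ they have $m=4r$ or $m=2r-1$. Hence
\begin{align*}
\psi\,g(q)&=\alpha\sum_{r\in\mathbb Z}(-1)^{\binom r2}q^{15r^2+3r}-q^5\beta\sum_{r\in\mathbb Z}(-1)^rq^{60r^2+36r},\\
\psi\,h(q)&=\beta\sum_{r\in\mathbb Z}(-1)^rq^{60r^2+12r}-q\,\alpha\sum_{r\in\mathbb Z}(-1)^{\binom r2}q^{15r^2-9r}.
\end{align*}
By \eqref{jacobi}, these four series are $g(-Q)$, $h(Q^4)$, $g(Q^4)$ and $h(-Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conj}]
Since $(1+\omega t)(1+\omega^2t)=(1+t^3)/(1+t)$, we have
\begin{align*}
T_0(\omega)&=\alpha\,(-Q;Q^2)_\infty=\alpha\,\frac{(-Q;-Q)_\infty}{(Q^2;Q^2)_\infty},\\
T_1(\omega)&=-\beta\,(-Q^2;Q^2)_\infty=-\beta\,\frac{(Q^4;Q^4)_\infty}{(Q^2;Q^2)_\infty}.
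\end{align*}
Insert these values in \eqref{UT} and multiply by $(Q^2;Q^2)_\infty$. By Lemma \ref{lem}, the right-hand sides become $-\psi\,h(q)$ and $\psi\,g(q)$. Thus
\begin{equation}\label{twist}
\begin{aligned}
\frac{U_1(\omega)}{(-p;p)_\infty}&=-h(q)=-J_{18}+qJ_{12}+q^4J_3,\\
\frac{U_2(\omega)}{(-p;p)_\infty}&=g(q)=J_{21}-q^3J_6-q^2J_9,
\end{aligned}
\end{equation}
where the last expressions come from sorting the series \eqref{jacobi} for $h(q)$ and $g(q)$ by $k$ modulo $3$.

It remains to return from $x=\omega$ to $x=1$. The sums \eqref{U} are symmetric under $n\mapsto-n$, so $\omega^n$ may be replaced in them by $(\omega^n+\omega^{-n})/2$. This is $1$ if $3\mid n$ and $-1/2$ otherwise. Hence we must multiply the terms with $3\nmid n$ by $-2$.

A monomial $x^nq^N$ in $U_1(x)$ has $2N\equiv n^2-1\pmod3$, so $3\nmid n$ exactly when $N\equiv0\pmod 3$. In $U_2(x)$ it has $2N\equiv n^2\pmod3$, so $3\nmid n$ exactly when $N\equiv2\pmod3$. Now $(-p;p)_\infty$ and all the $J_a$ in \eqref{twist} are power series in $q^3$. The terms to be multiplied by $-2$ are therefore $-J_{18}$ and $-q^2J_9$, and we obtain
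\begin{align*}
\frac{U_1(1)}{(-p;p)_\infty}&=2J_{18}+qJ_{12}+q^4J_3=3J_{18}-h(q),\\
\frac{U_2(1)}{(-p;p)_\infty}&=J_{21}-q^3J_6+2q^2J_9=3q^2J_9+g(q).
\end{align*}
By \eqref{SU} and Theorem \ref{thm-relation}, the middle expressions give \eqref{vz}. The right-hand expressions give \eqref{wang} after cancelling common factors, because
\begin{gather*}
h(q)=(q,q^4,q^5,q^6,q^9,q^{10};q^{10})_\infty,\quad
g(q)=(q^2,q^3,q^5,q^7,q^8,q^{10};q^{10})_\infty,\\
(-p;p)_\infty=\frac{(q^6;q^6)_\infty}{(q^3;q^3)_\infty}=\frac1{(q^3,q^9,q^{15},q^{21},q^{27};q^{30})_\infty}.\qedhere
\end{gather*}
\end{proof}

\section{A Byproduct and Concluding Remarks}

Cao, Rosengren and Wang ask for a direct proof of their identity \cite[Corollary 4.1]{CRW}
\begin{equation}\label{question}
\sum_{i,j\geq0}\frac{q^{\frac12(i+2j)^2-\frac12i+2j}}{(q^3;q^3)_i(q^6;q^6)_j}
=\sum_{i,j\geq0}\frac{q^{\frac12(i+2j)^2+\frac12i-2j}}{(q^3;q^3)_i(q^6;q^6)_j}.
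\end{equation}
The functional $L$ with $\varepsilon=0$ supplies one. Let
\[
F(z):=\frac1{(z;p)_\infty(z^2/p;p^2)_\infty},\quad\text{so that}\quad F(pz)=(1-z)(1-z^2/p)F(z).
\]
Since $w_{k+3}=p^{k+1}w_k$, we have $L[F(pz)]=L[z^3F(z)/p]$. The cubic terms cancel and leave $L[(1-z^2/p)F(z)]=L[zF(z)]$. By \eqref{euler}, this is \eqref{question}.

Two older lines of work should also be credited, although we have used neither. First, split the sums in \eqref{question} according to $i+2j$ modulo $3$. The resulting identities, with products of modulus $15$ in $p$, are of the kind that Baxter \cite{Baxter} conjectured for regime II of the hard hexagon model and for which Andrews \cite{Andrews} outlined a proof. We recall this connection from memory and have not compared Andrews' argument with ours, so we claim no priority over it. Second, the corresponding parts of $S_3$ and $S_4$ are, up to normalization, level three string functions of $A_1^{(1)}$ in the form given by Lepowsky and Primc \cite{LP}. This places \eqref{vz} within the theory of Kac and Peterson \cite{KP}.

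\end{document}
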